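\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\pd}{\pi_{\wedge}}
\newcommand{\pq}{\pi'_{\wedge}}
\newcommand{\dd}{\,\mathrm d}

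\begin{document}
\title[Beyond cliques of order five]{Beyond cliques of order five in
$3$-uniform hypergraphs with quasirandom links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large $3$-uniform hypergraph whose links are quasirandom with density
exceeding $1/3$ is shown to contain a clique on six vertices with at most one
edge missing. For cliques on seven and on eight vertices the threshold
is~$1/2$. For cliques on $\ell$ vertices it is
$1-\Theta(\log\log\ell/\log\ell)$, even if the links are merely uniformly
dense. This strengthens a theorem and answers questions of Berger, Piga,
Reiher, R\"odl, and Schacht.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All hypergraphs in this article are $3$-uniform. We write $K_\ell$ for the
complete hypergraph on $\ell$ vertices and $K_\ell^-$ for the hypergraph
obtained from it by deleting one edge. The Tur\'an density of $K_\ell$ is not
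known for any $\ell\ge4$. More can be said if, following Erd\H os and
S\'os~\cite{ErSo}, the edges of the host hypergraph are required to be evenly
distributed (see~\cite{Rei} for a survey and~\cite{Buc,KKLLSW,Lam,LMZ} for
recent progress). We work with the following form of this requirement,
studied by Reiher, R\"odl, and Schacht~\cite{RRS}.

\begin{dfn}\label{dfn:bounded}
Let $H=(V,E)$ be a hypergraph. For $P,Q\subseteq V\times V$ let $\cK(P,Q)$ be
the set of triples $(x,y,z)$ with $(x,y)\in P$ and $(y,z)\in Q$, and let
$e(P,Q)$ count those among them with $xyz\in E$. We call $H$
\emph{$(\eta,d,d')$-bounded} if all $P$ and $Q$ satisfy
\[
 d\,|\cK(P,Q)|-\eta|V|^3\le e(P,Q)\le d'\,|\cK(P,Q)|+\eta|V|^3\,.
\]
For $d'=1$ such a hypergraph is said to be \emph{$(\eta,d,\wedge)$-dense} and
for $d'=d$ it is said to be \emph{$(\eta,d,\wedge)$-quasirandom}.
\end{dfn}

Let $\pd(F)$ be the supremum of all $d\in[0,1]$ such that for every $\eta>0$
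there are arbitrarily large $F$-free $(\eta,d,\wedge)$-dense hypergraphs.
Replacing ``dense'' by ``quasirandom'' defines $\pq(F)$, and clearly
$\pq(F)\le\pd(F)$.

Both notions are conditions on the \emph{links} $L_H(v)$, the graphs on $V$
with edge sets $\{xz\colon vxz\in E\}$. A graph on $V$ is
\emph{$(\delta,d)$-quasirandom} if every $X\subseteq V$ spans
$d|X|^2/2\pm\delta|V|^2$ edges. If all links of $H$ have this property, then
$H$ is $(O(\delta),d,\wedge)$-quasirandom. The following is known about
cliques.

\begin{thm}[Reiher, R\"odl, and Schacht~\cite{RRS}]\label{thm:RRS}
We have $\pd(K_{2^t})\le\frac{t-2}{t-1}$ for all $t\ge2$. Furthermore,
$\pd(K_\ell)=\frac12$ for $6\le\ell\le8$ and $\pd(K_\ell)=\frac23$ for
$11\le\ell\le16$. \qed
\end{thm}

\begin{thm}[Berger, Piga, Reiher, R\"odl, and Schacht~\cite{BPRRS}]
\label{thm:K5}
We have $\pq(K_5)=\pd(K_5)=\frac13$. \qed
\end{thm}

So quasirandom links of density above $1/3$ force a $K_5$. Our first result
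says that they force much more. Let $F_s$ be the hypergraph with three
disjoint vertex classes $U_1$, $U_2$, $U_3$ of size $s$ in which every triple
is an edge, unless it lies inside one class or has two vertices in $U_3$ and
one in $U_2$. Taking two vertices from each of $U_1$ and $U_2$ and one from
$U_3$ we obtain a $K_5$. A third vertex from $U_1$ extends it to a $K_6^-$.

\begin{thm}[First main result]\label{thm:main}
For every $s\ge2$ we have $\pq(F_s)=\frac13$. In particular,
\[
 \pq(K_6^-)=\frac13\,.
\]
\end{thm}

\begin{cor}\label{cor:main}
Let $d>1/3$. If $\delta>0$ is sufficiently small, then every sufficiently
large hypergraph with $(\delta,d)$-quasirandom links contains a
$K_6^-$. \qed
\end{cor}

This strengthens~\cite[Corollary~1.5]{BPRRS}, and the proof does not use the
upper bound in Theorem~\ref{thm:K5}. Quasirandomness is essential here. The
non-monochromatic triangles of a random $2$-colouring of the pairs form an
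$(\eta,1/2,\wedge)$-dense hypergraph, and any six vertices span at least two
monochromatic triangles~\cite{Good}. Together with Theorem~\ref{thm:RRS} this
gives $\pd(K_6^-)=1/2$.

It was asked in~\cite[Section~6.2]{BPRRS} whether $\pq(F)<\pd(F)$ can occur,
and $K_6$ was suggested as a candidate. We have just seen that $K_6^-$ is an
example. The next theorem shows that $K_6$ is one as well, while $K_7$ and
$K_8$ are not.

\begin{thm}\label{thm:small}
We have $\pq(K_6)<0.39$ and $\pq(K_7)=\pq(K_8)=\frac12$.
\end{thm}

The lower bound for $K_7$ comes from the following construction.

\begin{exmp}\label{ex:K7}
Assign to every pair $i<j$ from $[n]$ independently a uniformly random vector
$(\alpha_{ij},\beta_{ij},\gamma_{ij})\in\FF_2^3$ subject to
$\alpha_{ij}+\beta_{ij}+\gamma_{ij}=0$. Let $i<j<k$ form an edge if
\[
 \alpha_{ij}+\beta_{ik}+\gamma_{jk}=1\,.
\]
Each of the three coordinates is uniformly distributed, so with high
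probability all links are $(o(1),1/2)$-quasirandom
(see~\S\ref{sec:construct}).

Suppose that seven vertices, named $1<\dots<7$, span a clique. Let
$pq\in\{24,26,46\}$ and pick $r$ with $p<r<q$. The edges $ij7$ yield
$\alpha_{ij}=1+\beta_{i7}+\gamma_{j7}$ for $i<j<7$. Then the edges $1jk$ yield
$\gamma_{jk}=\beta_{17}+\beta_{1k}+\gamma_{j7}$ for $1<j<k$, and the edge
$prq$ yields $\beta_{pq}=\beta_{17}+\beta_{1q}+\beta_{p7}$. Hence
\[
 0=\alpha_{pq}+\beta_{pq}+\gamma_{pq}=1+\gamma_{p7}+\gamma_{q7}\,.
\]
Thus $\gamma_{27}$, $\gamma_{47}$, $\gamma_{67}$ are three distinct elements
of $\FF_2$. This contradiction shows that the hypergraph is $K_7$-free for
every choice of the vectors.
\end{exmp}

For large cliques the best bounds we are aware of are those recorded
in~\cite[Section~6.1]{BPRRS}. They place $1-\pd(K_\ell)$ between the orders
$1/\log\ell$ and $\log\log\ell/\log\ell$, and~\cite[Problem~6.2]{BPRRS} asks
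for the asymptotic behaviour. We determine it up to a constant factor.

\begin{thm}[Second main result]\label{thm:large}
As $\ell\to\infty$ we have
\[
 \Bigl(\frac1{12}-o(1)\Bigr)\frac{\log\log\ell}{\log\ell}
 \le 1-\pd(K_\ell)\le 1-\pq(K_\ell)
 \le\bigl(1+o(1)\bigr)\frac{\log\log\ell}{\log\ell}\,.
\]
\end{thm}

Let $R(3;r)$ denote the $r$-colour Ramsey number of the graph triangle. The
last inequality follows from a quasirandom variant
of~\cite[Example~6.1]{BPRRS}.

\begin{exmp}\label{ex:Ramsey}
For odd $r$ assign independent uniformly random residues
$x_{ij}\in\ZZ/r\ZZ$ to the pairs from $[n]$, and let $i<j<k$ form an edge if
$x_{ij}+x_{jk}\ne2x_{ik}$. Any two of these residues exclude exactly one
value of the third, so with high probability all links are
$(o(1),1-1/r)$-quasirandom. Monochromatic triangles are not edges, and hence
there is no $K_\ell$ with $\ell\ge R(3;r)$. Since $R(3;r)\le3\,r!$
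(see~\cite{GG}), we can take $r=(1-o(1))\log\ell/\log\log\ell$.
\end{exmp}

The main content of Theorem~\ref{thm:large} is the first inequality. Its
proof uses the following recent result of OpenAI~\cite{OAI} (see also
Steiner~\cite{St} for a generalisation).

\begin{thm}\label{thm:OAI}
As $m\to\infty$ we have $R(3;m)\ge m^{(1/3-o(1))m}$. \qed
\end{thm}

On its own, Theorem~\ref{thm:OAI} only limits one particular construction.
We show that colourings without monochromatic triangles can be used to embed
cliques into \emph{every} sufficiently $\wedge$-dense hypergraph. The same
method proves a recursion that was predicted, without proof,
in~\cite[Section~6.1]{BPRRS}.

\begin{thm}\label{thm:double}
For every $\ell\ge3$ we have $\pd(K_{2\ell})\le1/(2-\pd(K_\ell))$.
Consequently, $\pd(K_{5\cdot2^t})\le\frac{2t+1}{2t+3}$ for all $t\ge0$ and,
in particular, $\pd(K_9)\le\pd(K_{10})\le\frac35$.
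\end{thm}

All upper bounds rest on two statements, which are presented in
Section~\ref{sec:kernels}. Proposition~\ref{prop:kernel} replaces the host
hypergraphs by a single function of three variables, and
Proposition~\ref{prop:diagonal} allows us to evaluate this function, in a
suitable sense, when two variables coincide. After some preparation in
Section~\ref{sec:prelim} they are proved in Sections~\ref{sec:reduction}
and~\ref{sec:diagonal}. The theorems are deduced in
Section~\ref{sec:cliques}.

\section{Kernels and colourings}\label{sec:kernels}

We write $|A|$ for the Lebesgue measure of a Borel set $A$ and $X^{(2)}$ for
the set of pairs from a set $X$. A hypergraph is \emph{ordered} if its vertex
set is linearly ordered.

\begin{dfn}
A \emph{kernel} is a Borel function $w\colon[0,1]^3\to[0,1]$. It is a
\emph{$(d,d')$-kernel} if its integral over any one variable lies in $[d,d']$
for almost all values of the other two. For an ordered hypergraph $F$ we set
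\[
 t(F,w)=\int_{[0,1]^{V(F)^{(2)}}}
 \prod_{\substack{ijk\in E(F)\\ i<j<k}}w(x_{ij},x_{ik},x_{jk})\dd x\,.
\]
The kernel $w$ \emph{supports} a hypergraph $F$ if $t(F,w)>0$ for some
ordering of $F$.
\end{dfn}

Functions $[N]^3\to[0,1]$ are regarded as kernels by splitting $[0,1]$ into
$N$ equal intervals.

\begin{prop}\label{prop:kernel}
For every hypergraph $F$ and $0\le d\le d'\le1$ the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} For every $\eta>0$ there are arbitrarily large $F$-free
$(\eta,d,d')$-bounded hypergraphs.
\item\label{it:b} Some $(d,d')$-kernel does not support $F$.
\end{enumerate}
\end{prop}

For two weaker notions of uniform density Lamaison~\cite{Lam} showed that
finite objects, called palettes, determine the Tur\'an density. For $\pd$ we
know of such a statement only in the case of vanishing density, where it is
due to Lin, Ma, and Zhou~\cite{LMZ}. Kernels are a measurable substitute for
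palettes. Their drawback is that values such as $w(x,x,z)$ carry no
information, whereas we want to give the same value to many pairs. The next
proposition addresses this.

\begin{dfn}
Let $F$ be an ordered hypergraph and let $\chi\colon V(F)^{(2)}\to C$ be a
colouring. The \emph{pattern} of an edge $i<j<k$ is
$(\chi(ij),\chi(ik),\chi(jk))$. A pattern is \emph{rainbow} if its entries
are distinct, and $\chi$ is \emph{proper} if no edge has a constant pattern.
For distinct $a,c\in C$ let $S_\chi(a,c)$ be the set of all $s\in[3]$ such
that the pattern of some edge has $c$ in position $s$ and $a$ in both other
positions.

Given a kernel $w$ and functions $\lambda_S\colon[0,1]^2\to[0,1]$ for
$S\subseteq[3]$, we call $x\in[0,1]^C$ a \emph{solution} of $\chi$ if
\begin{itemize}
\item $w(x_a,x_b,x_c)>0$ for every rainbow pattern $(a,b,c)$ of an edge, and
\item $\lambda_{S_\chi(a,c)}(x_a,x_c)>0$ for all distinct $a,c\in C$.
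\end{itemize}
\end{dfn}

We abbreviate $\lambda_{\{s\}}$ to $\lambda_s$. One should think of
$\lambda_1(x,z)$, $\lambda_2(x,z)$, $\lambda_3(x,z)$ as replacements for
$w(z,x,x)$, $w(x,z,x)$, $w(x,x,z)$, and of the other $\lambda_S$ as
replacements for their products.

\begin{prop}\label{prop:diagonal}
For every $(d,d')$-kernel $w$ there are Borel functions
$\lambda_S\colon[0,1]^2\to[0,1]$, $S\subseteq[3]$, with the following
properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:mono} We have $\lambda_\varnothing=1$, and
$\lambda_S\ge\lambda_{S'}$ whenever $S\subseteq S'$.
\item\label{it:mean} For almost every $x$, all $s\in[3]$, and all
$S\subseteq[3]$ we have
\[
 d\le\int\lambda_s(x,z)\dd z\le d'
 \quad\text{and}\quad
 \int\lambda_S(x,z)\dd z\ge1-|S|(1-d)\,.
\]
\item\label{it:hole} If $w$ vanishes almost everywhere on $A^3$, then
$\lambda_1$, $\lambda_2$, $\lambda_3$ vanish almost everywhere on $A^2$.
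\item\label{it:embed} If the solutions of some proper colouring of an ordered
hypergraph $F$ have positive measure, then $t(F,w)>0$.
\end{enumerate}
\end{prop}

\section{Preliminaries}\label{sec:prelim}

\subsection{Limits}
We denote homomorphism densities of graphs and hypergraphs by
$\tau(\cdot,\cdot)$. The following theorem is due to Elek and
Szegedy~\cite{ElSz} (see also~\cite{Zhao}).

\begin{thm}\label{thm:limit}
Every sequence of hypergraphs with orders tending to infinity has a
subsequence $(H_n)$ for which there is a Borel function
$W(v_1,v_2,v_3,x_{12},x_{13},x_{23})$ from $[0,1]^6$ to $[0,1]$, invariant
under permutations of the indices $1,2,3$, such that every hypergraph $F$
satisfies
\[
 \lim_{n\to\infty}\tau(F,H_n)=\tau(F,W):=
 \int\prod_{ijk\in E(F)}W(v_i,v_j,v_k,x_{ij},x_{ik},x_{jk})\dd v\dd x\,.
\]
\end{thm}

We also recall that the space of graphons, taken up to cut distance zero, is
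compact, and that the functions $\tau(G,\cdot)$, where $G$ runs over all
graphs, are continuous and separate its points~\cite[Chapters~9 and~10]{Lov}.
Their linear span is an algebra containing the constants. By the
Stone--Weierstrass theorem it is uniformly dense among the continuous
functions.

\subsection{A selection lemma}
The next lemma is a weighted variant of the selection lemma in~\cite{Lam},
and its proof follows the same idea.

\begin{lemma}\label{lem:select}
Given $t\in\NN$ and $\eps\in(0,1]$, let $I\subseteq\NN$ be sufficiently
large. For every $ij\in I^{(2)}$ let $\cP^{ij}$ be a finite nonempty set, and
for every $k\in I\setminus\{i,j\}$ let $f^{ij}_k\colon\cP^{ij}\to[-3,3]$ have
mean zero. Then there are a set $J\subseteq I$ of size $t$ and elements
$Q^{ij}\in\cP^{ij}$ for $ij\in J^{(2)}$ such that all $i<j<k$ in $J$ satisfy
\[
 f^{ij}_k(Q^{ij})+f^{ik}_j(Q^{ik})+f^{jk}_i(Q^{jk})\le\eps\,.
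\]
\end{lemma}

\begin{proof}
Set $m=\lceil36t/\eps\rceil$ and let $Y$ be the set of integer multiples of
$\eps/6$ in $[-4,4]$. Write each $(3t+2)$-subset of $I$ as
$T_1<i<T_2<j<T_3$ with $t$-sets $T_s$. Colour it by the set of all
$(y_1,y_2,y_3)\in Y^3$ for which some $Q\in\cP^{ij}$ satisfies
\[
 f^{ij}_k(Q)\le y_s\quad\text{for all $s\in[3]$ and $k\in T_s$}\,.
\]
Ramsey's theorem yields a monochromatic set $I'\subseteq I$ of size
$\max\{3m+2,t^2+2t\}$.

Choose $M_1<i<M_2<j<M_3$ in $I'$ with $m$-sets $M_s$, and let $\mu_s(Q)$ be
the average of $f^{ij}_k(Q)$ over $k\in M_s$. Some $Q\in\cP^{ij}$ satisfies
$\mu_1(Q)+\mu_2(Q)+\mu_3(Q)\le0$. The $t$-th smallest of the numbers
$f^{ij}_k(Q)$ with $k\in M_s$ is at most $\mu_s(Q)+6t/m$. Rounding it up we
obtain some $y_s\in Y$ with $y_s\le\mu_s(Q)+\eps/3$. So the colour of $I'$
contains a triple $(y_1,y_2,y_3)$ with $y_1+y_2+y_3\le\eps$.

Let $J\subseteq I'$ be a $t$-set leaving $t$ elements of $I'$ before it,
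after it, and in each of its gaps. For $i<j$ in $J$ the parts of $J$ below
$i$, between $i$ and $j$, and above $j$ extend to $t$-sets
$T_1<i<T_2<j<T_3$ in $I'$. Let $Q^{ij}$ witness $(y_1,y_2,y_3)$ for these
sets. For $i<j<k$ in $J$ the three terms in the lemma are then at most $y_3$,
$y_2$, and $y_1$, respectively.
\end{proof}

\section{From hypergraphs to kernels}\label{sec:reduction}

In this section we prove Proposition~\ref{prop:kernel}. The implication
from~\ref{it:b} to~\ref{it:a} is the usual random construction. For the
converse we first pass to weighted reduced hypergraphs. Then we make all
their constituents equal, keeping control over most codegrees, and finally we
take a limit.

\subsection{The random construction}\label{sec:construct}
Let $w$ be a $(d,d')$-kernel not supporting $F$. Choose independent uniform
points $x_{ij}\in[0,1]$ for $ij\in[n]^{(2)}$ and then make each triple
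$i<j<k$ an edge independently with probability $w(x_{ij},x_{ik},x_{jk})$. The
resulting hypergraph $H$ is almost surely $F$-free.

Fix a vertex $v$ and condition on the points assigned to pairs containing
$v$. Then the pairs avoiding $v$ appear in $L_H(v)$ independently, and almost
surely their probabilities lie in $[d,d']$. Apply Hoeffding's inequality and
a union bound over the $n4^n$ choices of $v$ and $A,B\subseteq[n]$. With high
probability, for all these choices the number of $(a,b)\in A\times B$ with
$vab\in E(H)$ lies between $d|A||B|-\eta n^2$ and $d'|A||B|+\eta n^2$.
Summing over $v$ shows that $H$ is $(\eta,d,d')$-bounded. So~\ref{it:b}
implies~\ref{it:a}. For $d=d'$ all links are quasirandom, as claimed in
Examples~\ref{ex:K7} and~\ref{ex:Ramsey}.

\subsection{Weighted reduced hypergraphs}
For the rest of this section we assume that $F$, $d$, and $d'$
satisfy~\ref{it:a}.

A \emph{weighted reduced hypergraph} with index set $I\subseteq\NN$ consists
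of finite nonempty sets $\cP^{ij}$ for $ij\in I^{(2)}$ and functions
$w^{ijk}\colon\cP^{ij}\times\cP^{ik}\times\cP^{jk}\to[0,1]$ for $i<j<k$ in
$I$. It \emph{supports} $F$ if there are a copy of $F$ with vertices in $I$
and elements $Q^{ij}\in\cP^{ij}$ such that
$w^{ijk}(Q^{ij},Q^{ik},Q^{jk})>0$ for every edge $i<j<k$ of this copy. A
\emph{line} in a product of three sets is obtained by fixing two coordinates.

\begin{lemma}\label{lem:reduced}
For every $\eps>0$ and every finite $I\subseteq\NN$ there is a weighted
reduced hypergraph with index set $I$ which does not support $F$ and in which
the average of every $w^{ijk}$ over every line lies in $[d-\eps,d'+\eps]$.
\end{lemma}

\begin{proof}
Take $F$-free $(\eta_n,d,d')$-bounded hypergraphs $H_n$ with $\eta_n\to0$ and
$|V(H_n)|\to\infty$. We may assume that they have a limit $W$ as in
Theorem~\ref{thm:limit}. Clearly $\tau(F,W)=0$. For $v\in[0,1]$ define a
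graphon on the probability space $[0,1]^2$ by
\[
 U_v\bigl((v_2,x_{12}),(v_3,x_{13})\bigr)
 =\int W(v,v_2,v_3,x_{12},x_{13},x_{23})\dd x_{23}\,.
\]
For a graph $G$ let $G^+$ be the hypergraph obtained by adding one common new
vertex to all edges. Then
\[
 \EE_v\,\tau(G,L_{H_n}(v))=\tau(G^+,H_n)\longrightarrow
 \tau(G^+,W)=\int\tau(G,U_v)\dd v\,.
\]
By uniform approximation the same convergence holds for every continuous
function on the space of graphons in place of $\tau(G,\cdot)$. We apply this
to
\[
 \Delta(U)=\sup_{A,B}\int_{A\times B}(d-U)
 +\sup_{A,B}\int_{A\times B}(U-d')\,,
\]
which is nonnegative and Lipschitz with respect to the cut distance. For a
link $L_{H_n}(v)$ each supremum is attained by sets of vertices $A_v$, $B_v$.
Definition~\ref{dfn:bounded} with $P=\{(a,v)\colon a\in A_v\}$ and
$Q=\{(v,b)\colon b\in B_v\}$ gives $\EE_v\,\Delta(L_{H_n}(v))\le2\eta_n$.
Therefore almost every $v$ satisfies $\Delta(U_v)=0$, which means that
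$d\le U_v\le d'$ almost everywhere. By the symmetry of $W$ it follows that
$W(v_1,v_2,v_3,\cdot,\cdot,\cdot)$ is a $(d,d')$-kernel for almost all
$(v_1,v_2,v_3)$.

Now choose independent uniform points $v_i$ for $i\in I$ and let each
$\cP^{ij}$ consist of $M$ further such points. Let $w^{ijk}$ be the
restriction of $W(v_i,v_j,v_k,\cdot,\cdot,\cdot)$. Since $\tau(F,W)=0$, the
outcome almost surely does not support $F$. By Hoeffding's inequality each of
the $3\binom{|I|}3M^2$ line averages misses $[d-\eps,d'+\eps]$ with
probability at most $2\exp(-2\eps^2M)$. So for large $M$ some outcome is as
required.
\end{proof}

\subsection{Equal constituents}
For a kernel $w$ and one of its variables, consider the distance from
$[d,d']$ of the integral of $w$ over this variable, and integrate it over the
other two. The sum of the three resulting numbers is the \emph{defect}
$\Phi(w)\in[0,3]$. Thus $\Phi(w)=0$ if and only if $w$ is a $(d,d')$-kernel.
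For $u\colon[N]^3\to[0,1]$ the defect is $N^{-2}$ times the sum of the
distances of the $3N^2$ line averages from $[d,d']$.

As in~\cite{Lam}, we select a bounded number of elements from each class in
several rounds and then apply Ramsey's theorem.

\begin{lemma}\label{lem:finite}
For every $N\in\NN$ there is a function $u_N\colon[N]^3\to[0,1]$ with
$\Phi(u_N)\le27/\sqrt N$ that does not support $F$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reduced} with $\eps=1/N$ and an index set that is
sufficiently large in terms of $N$ and $F$. Consider independent uniformly
random elements $Q^{ij}_a\in\cP^{ij}$ for $a\in[N]$, and for $i<j<k$ put
\[
 u^{ijk}(a,b,c)=w^{ijk}(Q^{ij}_a,Q^{ik}_b,Q^{jk}_c)\,.
\]
Given the two elements that are constant along a line, the average of
$u^{ijk}$ over this line is the mean of $N$ independent variables in $[0,1]$
whose expectation is within $1/N$ of $[d,d']$. Its standard deviation is at
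most $1/(2\sqrt N)$, whence
\[
 \EE\,\Phi(u^{ijk})\le3\Bigl(\frac1N+\frac1{2\sqrt N}\Bigr)
 \le\frac5{\sqrt N}\,.
\]

We proceed in rounds $a=1,\dots,N$. In round $a$ we shrink the index set and
fix all $Q^{ij}_a$ in such a way that for every remaining triple the
conditional expectation of $\Phi(u^{ijk})$ grows by at most $19/N^2$.

To see that this is possible, fix $i<j<k$. Let $\phi(x,y,z)$ be the
expectation of $\Phi(u^{ijk})$ given the earlier rounds and
$(Q^{ij}_a,Q^{ik}_a,Q^{jk}_a)=(x,y,z)$. The element $x$ affects $u^{ijk}$
only on the slice $\{a\}\times[N]\times[N]$ and $y$ only on the slice
$[N]\times\{a\}\times[N]$. Exactly $2N+1$ lines meet both slices, and $2N$ of
them meet one of the slices in a single point. Hence
\[
 \bigl|\phi(x,y,z)-\phi(x',y,z)-\phi(x,y',z)+\phi(x',y',z)\bigr|
 \le\frac1{N^2}\Bigl(2N\cdot\frac2N+2\Bigr)=\frac6{N^2}\,,
\]
and likewise for the other two pairs of variables. Three applications of this
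estimate yield
\[
 \phi(x,y,z)\le\phi(x,y',z')+\phi(x',y,z')+\phi(x',y',z)
 -2\phi(x',y',z')+\frac{18}{N^2}\,.
\]
Let $\bar\phi$ be the mean of $\phi$, set
$f^{ij}_k(x)=\EE_{y',z'}\,\phi(x,y',z')-\bar\phi$, and define $f^{ik}_j$ and
$f^{jk}_i$ analogously. These functions have mean zero and values in
$[-3,3]$. Averaging over $x'$, $y'$, $z'$ we obtain
\[
 \phi(x,y,z)\le\bar\phi+f^{ij}_k(x)+f^{ik}_j(y)+f^{jk}_i(z)+\frac{18}{N^2}\,.
\]
So Lemma~\ref{lem:select} with $\eps=1/N^2$ completes round $a$.

After the last round the index set is still large and all its triples satisfy
$\Phi(u^{ijk})\le5/\sqrt N+19/N$. Round the values of each $u^{ijk}$ down to
multiples of $1/N$, which increases the defect by at most $3/N$. By Ramsey's
theorem there are $|V(F)|$ indices all of whose triples have the same rounded
function $u_N$. Suppose that $u_N$ supports $F$. Then there are a copy of $F$
on these indices and a colouring $\chi$ of its pairs by $[N]$ such that $u_N$
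is positive on the pattern of every edge. Now the elements
$Q^{ij}_{\chi(ij)}$ show that our weighted reduced hypergraph supports $F$, a
contradiction.
\end{proof}

\subsection{Passing to the limit}
We conclude with the martingale argument of Lov\'asz and Szegedy~\cite{LS}.
Put $\|u\|_\square=\sup_{A,B,C}\bigl|\int_{A\times B\times C}u\bigr|$. For
any two kernels and any ordering of $F$ we have
\begin{equation}\label{eq:count}
 |t(F,u)-t(F,u')|\le|E(F)|\cdot\|u-u'\|_\square\,.
\end{equation}
Indeed, we may exchange one factor of the integrand at a time, and every
other factor depends on at most one of its three variables.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
It remains to derive~\ref{it:b} from Lemma~\ref{lem:finite}. For each $N$ we
construct partitions $\Pi_{N,k}$ of $[0,1]$, beginning with the trivial
partition for $k=0$. Let $u_{N,k}$ be obtained by averaging $u_N$ over the
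products of three classes of $\Pi_{N,k}$. As in the weak regularity
lemma~\cite{FK}, we can split each class of $\Pi_{N,k-1}$ into $8^{k^2}$
possibly empty classes so that $\|u_N-u_{N,k}\|_\square\le1/k$. For this we
keep refining by three sets violating the bound. Each such step increases the
squared $L^2$-norm of the averaged function by at least $1/k^2$.

Pass to a sequence of values of $N$ along which, for every $k$, the measures
of all classes and all values of $u_{N,k}$ converge. Representing the classes
by nested intervals of the limiting lengths we obtain step functions $w_k$.
They form a bounded martingale and hence converge in $L^1$ to a kernel $w$.

By~\eqref{eq:count} every ordering of $F$ satisfies
$t(F,w_k)=\lim_Nt(F,u_{N,k})\le|E(F)|/k$, so $w$ does not support $F$. The
distance from $[d,d']$ is a convex function, and therefore
$\Phi(u_{N,k})\le\Phi(u_N)$. This gives $\Phi(w_k)=0$ for all $k$, whence
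$\Phi(w)=0$.
\end{proof}

\section{The diagonal of a kernel}\label{sec:diagonal}

The functions $\lambda_S(x,\cdot)$ will be weak accumulation points of the
behaviour of $w$ at pairs $(p,x)$ with $p$ close to $x$. To use them, we
split one pair at a time off a colour class and move its value slightly.

\begin{proof}[Proof of Proposition~\ref{prop:diagonal}]
Set
\[
 w_1(p,x,z)=w(z,p,x)\,,\quad w_2(p,x,z)=w(p,z,x)\,,\quad
 w_3(p,x,z)=w(p,x,z)\,.
\]
Let $\cB$ be the set of all $g\in L^2[0,1]$ with $0\le g\le1$, equipped with
the weak topology, and let $\cX$ be the space of families
$(g_S)_{S\subseteq[3]}$ in $\cB$. This space is compact and metrisable, and
we fix a metric on it. Define a Borel map $G\colon[0,1]^2\to\cX$ by
\[
 G(p,x)_S=\prod_{s\in S}w_s(p,x,\cdot)\,.
\]
Let $\cU_0\subseteq\cX$ be the closed set defined by the conditions
$g_\varnothing=1$, $g_S\ge g_{S'}$ for $S\subseteq S'$,
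$d\le\int g_{\{s\}}\le d'$, and $\int g_S\ge1-|S|(1-d)$. Since
$1-\prod_sw_s\le\sum_s(1-w_s)$, we have $G(p,x)\in\cU_0$ for almost all
$(p,x)$.

Let $D_k(x)$ be the dyadic interval of length $2^{-k}$ containing $x$. A
Borel set $\cU\subseteq\cX$ is \emph{frequent at $x$} if
\[
 \limsup_{k\to\infty}\,2^k\,
 \bigl|\{p\in D_k(x)\colon G(p,x)\in\cU\}\bigr|>0\,.
\]
For fixed $\cU$ this is a Borel condition on $x$. If a finite union is
frequent at $x$, then so is one of its members. The set $\cU_0$ is frequent
at almost every $x$. For the exceptional $x$ we put $\lambda_S(x,\cdot)=1$,
and we ignore them from now on.

For every $n\ge1$ fix a finite list of closed sets of diameter at most $1/n$
covering $\cX$. Starting with $\cU_0(x)=\cU_0$, let $\cU_n(x)$ be the
intersection of $\cU_{n-1}(x)$ with the first member of the $n$-th list for
which this intersection is frequent at $x$. The sets $\cU_n(x)$ have a unique
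common point $\lambda(x)\in\cU_0$, and
\begin{equation}\label{eq:frequent}
 \text{every open set containing $\lambda(x)$ is frequent at $x$.}
\end{equation}
The map $\lambda$ is Borel, since it is a uniform limit of Borel maps with
finitely many values. We put
\[
 \lambda_S(x,z)=\limsup_{k\to\infty}\,2^k\int_{D_k(z)}\lambda(x)_S\,.
\]
These functions are Borel, and by Lebesgue's differentiation theorem
$\lambda_S(x,\cdot)$ represents $\lambda(x)_S$. Properties~\ref{it:mono}
and~\ref{it:mean} follow from $\lambda(x)\in\cU_0$.

Suppose that $w$ vanishes almost everywhere on $A^3$ and let $s\in[3]$.
Almost every $x\in A$ is a density point of $A$ and satisfies
$\int_AG(p,x)_{\{s\}}=0$ for almost all $p\in A$. The open set
$\{g\in\cX\colon\int_Ag_{\{s\}}>0\}$ is not frequent at such a point $x$, so
by~\eqref{eq:frequent} it does not contain $\lambda(x)$. This
proves~\ref{it:hole}.

For~\ref{it:embed} we may discard unused colours. Among all proper surjective
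colourings $\chi\colon V(F)^{(2)}\to C$ whose set of solutions $\Omega$ has
positive measure, choose one with $|C|$ maximal. If $\chi$ is injective, then
the integrand of $t(F,w)$ is positive on $\Omega$ and we are done. So assume
that some colour $a$ is used at least twice. Let $\chi'$ be the proper
colouring obtained by giving the lexicographically first pair of colour $a$ a
new colour $a'$. We shall contradict the maximality of $|C|$ by showing that
the solutions of $\chi'$ have positive measure.

Write the points of $[0,1]^C$ as $(x,y)$, where $x$ is the value of $a$ and
$y=(y_c)_{c\in C\setminus\{a\}}$, and let
$\Omega_x=\{y\colon(x,y)\in\Omega\}$.

\begin{clm}\label{clm:split}
If $y\in\Omega_x\cap\Omega_p$ and
\begin{equation}\label{eq:split}
 \prod_{c\in C\setminus\{a\}}\ \prod_{s\in S_\chi(a,c)}w_s(p,x,y_c)>0\,,
\end{equation}
then assigning $p$ to $a'$ extends $(x,y)$ to a solution of $\chi'$.
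\end{clm}

\begin{proof}
A rainbow pattern of $\chi'$ containing at most one of $a$ and $a'$ comes
from a rainbow pattern of $\chi$, and its condition holds because $(x,y)$ and
$(p,y)$ are solutions of $\chi$. Consider a rainbow pattern consisting of
$a'$, $a$, and a colour $c$ in position $s$. Then $s\in S_\chi(a,c)$.
Moreover, $a'$ precedes $a$, since for $i<j<k$ the pairs $ij$, $ik$, $jk$ are
in lexicographic order. So the required condition is $w_s(p,x,y_c)>0$, which
holds by~\eqref{eq:split}.

Since $\chi$ is proper, $S_{\chi'}(a,a')$ and $S_{\chi'}(a',a)$ are empty.
For any other pair of distinct colours, $S_{\chi'}(b,c)$ is contained in the
corresponding set for $\chi$, where $a'$ is read as $a$. So the remaining
conditions follow from~\ref{it:mono} and $y\in\Omega_x\cap\Omega_p$.
\end{proof}

Apply Lebesgue's density theorem to $\{x\colon y\in\Omega_x\}$ for each $y$.
By Fubini's theorem and dominated convergence, almost every $x$ satisfies
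\begin{equation}\label{eq:density}
 \lim_{k\to\infty}2^k\int_{D_k(x)}|\Omega_x\setminus\Omega_p|\dd p=0\,.
\end{equation}
Fix such an $x$ with $|\Omega_x|>0$ and define $T\colon\cX\to[0,1]$ by
\[
 T(g)=\int_{\Omega_x}\ \prod_{c\in C\setminus\{a\}}g_{S_\chi(a,c)}(y_c)\dd y\,.
\]
The factors depend on different variables. So $T$ would be continuous if
$\Omega_x$ were a finite disjoint union of boxes, and by uniform
approximation it is continuous in general. By the definition of a solution,
$\eps=T(\lambda(x))/2$ is positive. According to~\eqref{eq:frequent} the set
$\{g\colon T(g)>\eps\}$ is frequent at $x$. Together with~\eqref{eq:density}
this shows that
\[
 T(G(p,x))>\eps>|\Omega_x\setminus\Omega_p|
\]
holds for a set of points $p$ of positive measure. For each such $p$ the
points $y\in\Omega_x\cap\Omega_p$ satisfying~\eqref{eq:split} have positive
measure. The admissible points $x$ have positive measure as well. Hence
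Claim~\ref{clm:split} and Fubini's theorem show that the solutions of $\chi'$
have positive measure.
\end{proof}

\section{Cliques in kernels}\label{sec:cliques}

By Proposition~\ref{prop:kernel}, $\pd(F)$ is the supremum of all $d$ for
which some $(d,1)$-kernel does not support $F$, and the same holds for
$\pq(F)$ and $(d,d)$-kernels. Throughout this section $\lambda_S$ denotes the
functions that Proposition~\ref{prop:diagonal} provides for the kernel at
hand.

\subsection{Density above one third}
In~\cite[Lemma~4.6]{BPRRS} a $K_5$ is obtained from two pairs of intersecting
links. In the quasirandom setting two such intersections can be found by
averaging.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $F_s$ and $K_6^-$ contain $K_5$, the lower bounds follow from
Theorem~\ref{thm:K5}. Since $K_6^-\subseteq F_3$, it remains to show that
every $(d,d)$-kernel $w$ with $d>1/3$ supports $F_s$.

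Let $(X,Y,Z)$ be a random point of $[0,1]^3$ with density $w/d$. Because $w$
is a $(d,d)$-kernel, the three coordinates are uniform and pairwise
independent. Consider
\begin{align*}
 e_1&=\int\lambda_1(X,q)\,\lambda_1(Y,q)\dd q\,,\\
 e_2&=\int\lambda_3(X,q)\,\lambda_1(Z,q)\dd q\,,\\
 e_3&=\int\lambda_3(Y,q)\,\lambda_3(Z,q)\dd q\,.
\end{align*}
By Proposition~\ref{prop:diagonal}\,\ref{it:mean} these random variables lie
almost surely in $[0,d]$, and the functions $f=\int\lambda_1(x,\cdot)\dd x$
and $g=\int\lambda_3(x,\cdot)\dd x$ have mean $d$. Pairwise independence
yields
\[
 \EE(e_1+e_2+e_3)=\int(f^2+fg+g^2)\ge\frac34\int(f+g)^2\ge3d^2>d\,.
\]
So we can write $[3]=\{i,j,k\}$ in such a way that with positive probability
both $e_i$ and $e_j$ are positive.

Put $V_i=U_1$, $V_j=U_2$, $V_k=U_3$ and order $F_s$ so that $V_1<V_2<V_3$.
For $a\le b$ give the colour $ab$ to all pairs with one vertex in $V_a$ and
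the other in $V_b$. No edge lies inside a class, so this colouring is proper,
and its only rainbow pattern is $(12,13,23)$. Assign $X$, $Y$, $Z$ to these
three colours. Every remaining condition on a solution concerns the value $q$
of a single colour $aa$ and requires one of the two factors in the integrand
of $e_a$ to be positive. For $a\in\{i,j\}$ both conditions hold on a set of
positive measure when $e_a>0$. For $a=k$ only one of them is present, by the
definition of $F_s$, and it holds on a set of measure at least $d$. Thus the
solutions have positive measure and
Proposition~\ref{prop:diagonal}\,\ref{it:embed} applies.
\end{proof}

\subsection{Joining two cliques}
A Borel set $A\subseteq[0,1]$ with $|A|>0$ and normalised Lebesgue measure is
isomorphic to $[0,1]$ up to null sets. So the restriction of a kernel $w$ to
$A^3$ can be regarded as a kernel $w[A]$. For $s\in\{1,3\}$ we set
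\[
 A_s(x)=\{z\colon\lambda_s(x,z)>0\}\,.
\]
In a $(d,d')$-kernel these sets have measure at least $d$ for almost every
$x$. The next lemma is a kernel form of the doubling step behind
Theorem~\ref{thm:RRS}.

\begin{lemma}\label{lem:join}
If the points $x$ for which both $w[A_1(x)]$ and $w[A_3(x)]$ support $K_\ell$
have positive measure, then $w$ supports $K_{2\ell}$.
\end{lemma}

\begin{proof}
Split the vertices of $K_{2\ell}$ into two $\ell$-sets $V_1<V_2$. Give one
colour to all crossing pairs and a private colour to every other pair. This
colouring is proper. If the crossing colour has the value $x$, then we obtain
a solution precisely when the pairs in $V_1$ have values in $A_1(x)$, the
pairs in $V_2$ have values in $A_3(x)$, and $w$ is positive at all triples
inside $V_1$ or $V_2$. The lemma follows from Fubini's theorem and
Proposition~\ref{prop:diagonal}\,\ref{it:embed}.
\end{proof}

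\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $w$ be a $(d,1)$-kernel with $d>1/(2-\pd(K_\ell))$. If $|A|\ge d$, then
$1-(1-d)/|A|\ge2-1/d$, so $w[A]$ is a $(2-1/d,1)$-kernel. Since
$2-1/d>\pd(K_\ell)$, it supports $K_\ell$. By Lemma~\ref{lem:join} the kernel
$w$ supports $K_{2\ell}$. The bound for $K_{5\cdot2^t}$ follows by induction
from Theorem~\ref{thm:K5}.
\end{proof}

Borrowing a term from~\cite{BPRRS}, where two disjoint holes play a central
role, we call $A$ a \emph{hole} if $w$ vanishes almost everywhere on $A^3$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The values for $K_7$ and $K_8$ follow from Example~\ref{ex:K7} and
Theorem~\ref{thm:RRS}. Now let $w$ be a $(d,d)$-kernel with $d>1/3$ that does
not support $K_6$.

By Lemma~\ref{lem:join} with $\ell=3$, for almost every $x$ one of $A_1(x)$
and $A_3(x)$ is a hole of measure at least $d$. Let $A$ be such a hole. By
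Proposition~\ref{prop:diagonal}\,\ref{it:hole}, for almost every $x\in A$
both $A_1(x)$ and $A_3(x)$ meet $A$ in a null set. Passing to subsets, we
obtain two disjoint holes $A$ and $B$ of measure exactly $d$. In particular,
$d\le1/2$. Let $D=[0,1]\setminus(A\cup B)$.

Again let $(X,Y,Z)$ have density $w/d$. The expected number of pairs of
coordinates with one member in $A$ and the other in $B$ is $6d^2$. If all
coordinates lie in $A\cup B$, then almost surely there are two such pairs.
Hence $\PP(X,Y,Z\in A\cup B)\le3d^2$. Similarly, the number of pairs with
exactly one member in $D$ is $0$ or $2$ and has expectation $12d(1-2d)$, so
\[
 \PP(X,Y,Z\in A\cup B)+\PP(X,Y,Z\in D)=1-6d(1-2d)\,.
\]
Since the density $w/d$ is at most $1/d$, we arrive at
\[
 (3d-1)^2\le\PP(X,Y,Z\in D)\le\frac{(1-2d)^3}d\,.
\]
The function $d(3d-1)^2-(1-2d)^3$ is increasing on $[1/3,1/2]$, and at $0.39$
it equals $0.011271-0.010648>0$. So $\pq(K_6)$ is at most its root in this
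interval, which is smaller than $0.39$.
\end{proof}

\subsection{Large cliques}
Iterating Lemma~\ref{lem:join} multiplies the order of the clique by $2$ for
each colour used on crossing pairs. We now use $m$ colours at a time and gain
a factor of $R(3;m)-1$.

\begin{prop}\label{prop:large}
For all integers $m\ge2$ and $s\ge1$, and for $n=R(3;m)-1$, we have
\[
 \pd(K_{n^s})\le1-\frac1{2m(s+4m)}\,.
\]
\end{prop}

\begin{proof}
Put $\delta=1/(2m(s+4m))$ and let $w$ be a $(1-\delta,1)$-kernel. We have to
show that $w$ supports $K_{n^s}$. For almost all $x$ and $y$ the zero set of
$w(x,y,\cdot)$ has measure at most $\delta$, and by
Proposition~\ref{prop:diagonal}\,\ref{it:mean} the zero set of
$\lambda_S(x,\cdot)$ has measure at most $|S|\delta$.

Fix a colouring $\psi\colon[n]^{(2)}\to[m]$ without monochromatic triangles
and order $[n]^s$ lexicographically. We use the standard product colouring:
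if $u,v\in[n]^s$ first differ in coordinate $h$, then
$\chi(uv)=(h,\psi(u_hv_h))$. We call $h$ the \emph{level} of this colour.

Consider three vertices and the first coordinate $h$ in which they do not all
agree. If they have three different entries there, then their pattern is
nonconstant and consists of colours of level $h$. Otherwise the first two or
the last two of them agree in coordinate $h$. Their pattern is then $(c,a,a)$
or $(a,a,c)$, where $a$ has level $h$ and $c$ has a larger level. In
particular, $\chi$ is proper.

Call $(z_1,\dots,z_m)\in[0,1]^m$ \emph{good} if $w(z_a,z_b,z_c)>0$ for all
distinct $a,b,c$ and $\lambda_{[3]}(z_a,z_c)>0$ for all distinct $a,c$. By
the previous paragraph and Proposition~\ref{prop:diagonal}\,\ref{it:mono}, a
point $x\in[0,1]^{[s]\times[m]}$ is a solution of $\chi$ provided that
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{it:good} on every level the $m$ values form a good tuple, and
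\item\label{it:across} $\lambda_{\{1,3\}}(x_a,x_c)>0$ whenever $a$ has a
smaller level than $c$.
\end{enumerate}

We choose the values level by level. For almost every choice on the levels
below $h$, the set $A$ of values that~\ref{it:across} permits on level $h$
satisfies
\[
 |A|\ge1-2ms\delta=8m^2\delta\,.
\]
Sample $2m$ points independently and uniformly from $A$. The expected number
of ordered triples of these points at which $w$ vanishes, plus the expected
number of ordered pairs at which $\lambda_{[3]}$ vanishes, is at most
\[
 2m(2m-1)\Bigl((2m-2)\frac{\delta}{|A|}+\frac{3\delta}{|A|}\Bigr)
 <\frac{8m^3\delta}{|A|}\le m\,.
\]
So with positive probability there are fewer than $m$ such triples and pairs.
After deleting one point from each of them, any $m$ of the remaining points
form a good tuple. Consequently, the good tuples have positive measure in
$A^m$.

By Fubini's theorem the points satisfying~\ref{it:good} and~\ref{it:across}
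have positive measure, and Proposition~\ref{prop:diagonal}\,\ref{it:embed}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
In view of Example~\ref{ex:Ramsey} only the first inequality remains. Set
\[
 L=\log\ell\,,\quad m=\Bigl\lfloor\frac{\sqrt L}{\log L}\Bigr\rfloor\,,\quad
 n=R(3;m)-1\,,\quad\text{and}\quad s=\Bigl\lceil\frac L{\log n}\Bigr\rceil\,.
\]
Then $n^s\ge\ell$, and Theorem~\ref{thm:OAI} gives
$\log n\ge(1/6-o(1))\,m\log L$. Hence
\[
 2m(s+4m)\le\frac{2mL}{\log n}+2m+8m^2\le\bigl(12+o(1)\bigr)\frac L{\log L}\,,
\]
and the result follows from Proposition~\ref{prop:large}.
\end{proof}

\section{Concluding Remarks}

\subsection{Small cliques}
We have not determined $\pd(K_9)$ and $\pd(K_{10})$. Both are now known to
lie in $[1/2,3/5]$, and by Example~\ref{ex:K7} so do $\pq(K_9)$ and
$\pq(K_{10})$. We also do not know whether the missing edge in
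Corollary~\ref{cor:main} can be supplied.

\begin{prob}
Is $\pq(K_6)=1/3$?
\end{prob}

\subsection{Large cliques}
The constant $1/12$ in Theorem~\ref{thm:large} depends on the exponent in
Theorem~\ref{thm:OAI}. A bound $R(3;m)\ge m^{(c-o(1))m}$ would replace it by
$c/4$. One factor of $2$ is lost because the blocks in
Proposition~\ref{prop:large} consist of only about $\delta^{-1/2}$ colours,
and another because every colour restricts the later ones in two positions.

\begin{prob}
Does $(1-\pd(K_\ell))\log\ell/\log\log\ell$ converge as $\ell\to\infty$? If
so, is the limit the same for $\pq$?
\end{prob}

\end{document}
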